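\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newcommand{\F}{\boldsymbol{\mathcal{F}}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\AS}{\mathcal{S}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Multi-terminal Thermoelectric Transport with Probes:\\
Stronger Bounds and Attainable Onsager Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
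\maketitle

\begin{abstract}
Linear thermoelectric transport in a magnetic field is studied for a conductor with two real terminals and $n-2$ probes. We derive a matrix inequality that strengthens both the bound of Brandner and Seifert on the asymmetry of the Onsager matrix and the dissipation bound of Potanina \emph{et al}. It implies that power vanishes at least linearly at the $n$-terminal efficiency limit for $n\geq5$, and separate arguments cover $n=3$ and $4$. The inequality conjectured for this purpose in 2015 is thereby proven exactly for $n=3$, and for all larger $n$ up to a factor that tends to one. We then construct devices showing that the asymmetry bound $\cot(\pi/n)$ is approached for every $n$. For an unrestricted number of probes, we determine the closure of the set of attainable Onsager matrices, both with and without time-reversal symmetry. The supremum of the power per channel is $\pi^2k_B^2\Delta T^2/12h$, about $2.6$ times the limit for elastic transport. Time-reversal symmetric devices reach at most three quarters of this value.
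\end{abstract}

\section{Introduction}

Close to equilibrium, the performance of a thermoelectric device is fixed by four Onsager coefficients \cite{Review}. Any question about the best possible power or efficiency is therefore a question about the values these coefficients can take. In a magnetic field, thermodynamics gives only a partial answer. As Benenti \emph{et al} noticed, the second law then does not even exclude finite power at Carnot efficiency \cite{Benenti2011}.

More can be said within scattering theory \cite{Sivan1986,Butcher1990}, where inelastic processes are modelled by probe terminals \cite{Buttiker1986}. A single probe suffices to make the Onsager matrix non-symmetric \cite{Saito2011}, but current conservation limits this asymmetry \cite{BSS2013}. For $n$ terminals, Brandner and Seifert proved that the asymmetry index cannot exceed $\cot(\pi/n)$ \cite{BS2013}. Numerical work shows that this bound is tight for $n=3$ \cite{Balachandran2013}. Tightness for larger $n$ was left open in \cite{BS2013}.

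The asymmetry bound is scale invariant, so it does not restrict power, and it reduces to the second law for $n\to\infty$. On the basis of random sampling, the same authors later conjectured a stronger inequality, by which the coefficient $L_{qq}$ vanishes linearly as the asymmetry approaches its $n$-terminal limit \cite{BS2015}. The $n\to\infty$ form of this conjecture follows from a bound on entropy production due to Potanina \emph{et al} \cite{Potanina2021}, whose tightness they demonstrated with a periodically driven model. We know of no proof for finite $n$.

It has also remained unclear whether a static conductor can come close to these bounds. Whitney's optimal elastic conductor delivers considerably less power than they allow, and he showed in particular limits that relaxation does not help \cite{Whitney2014,Whitney2015}. His bounds have been exceeded by going to interacting classical particles \cite{Luo2018} or to bosonic carriers \cite{Karmakar2026}.

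In this paper, we treat both sides of the problem. We derive bounds for finite $n$ that are stronger than those of \cite{BS2013} and \cite{Potanina2021} taken together, and we construct devices that approach every Onsager matrix allowed for $n\to\infty$. On a technical level, the bounds come from cutting and joining the cycles of a permutation. The constructions use narrow energy windows to place the probes at the corners of a regular polygon. The algebra is collected in the appendices.

Section 2 sets up the model. The new bounds are derived in section 3, and section 4 identifies the attainable coefficients. Section 5 gives the consequences for heat engines and refrigerators, and section 6 lists what remains open.

\section{The Multi-terminal Model}

We use the model of \cite{BS2013}. A scatterer is attached to $n$ reservoirs by single-channel leads. Its transmission matrix $\mathbb{T}(E)$ is doubly stochastic at each energy. It is symmetric if time-reversal symmetry holds. With $\mu\equiv\mu_1$ and $T\equiv T_1$, we define
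\begin{equation}
\F_\alpha\equiv\begin{pmatrix}(\mu_\alpha-\mu)/T\\(T_\alpha-T)/T^2\end{pmatrix},\qquad
\w(E)\equiv\begin{pmatrix}1\\E-\mu\end{pmatrix},\qquad
z_\alpha(E)\equiv\w^t(E)\F_\alpha .
\end{equation}
In linear response, the particle and heat currents leaving reservoir $\alpha$ form the vector
\begin{equation}\label{LB}
\J_\alpha=\int d\nu\;\w\Bigl(z_\alpha-\sum_\beta T_{\alpha\beta}z_\beta\Bigr),\qquad
d\nu\equiv\frac{dE}{4k_Bh\cosh^2[(E-\mu)/2k_BT]},
\end{equation}
where $E$ runs over the real line. Terminals $3,\dots,n$ are probes, whose affinities adjust such that $\J_3=\dots=\J_n=0$. Eliminating them gives
\begin{equation}
\J\equiv\J_2=-\J_1=\LL\F,\qquad \F\equiv\F_2,\qquad
\LL=\begin{pmatrix}L_{\rho\rho}&L_{\rho q}\\L_{q\rho}&L_{qq}\end{pmatrix}.
\end{equation}
We denote the symmetric and antisymmetric parts of $\LL$ by $\LL_s$ and $\LL_a$, and the set of all matrices $\LL$ obtainable with $n$ terminals by $\mathcal{L}_n$. In particular, $\mathcal{L}_2$ consists of the matrices $\int d\nu\,\tau\w\w^t$ with $0\leq\tau(E)\leq1$. A perfect channel has
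\begin{equation}
\NN\equiv\int d\nu\;\w\w^t=\frac{T}{h}\begin{pmatrix}1&0\\0&\pi^2k_B^2T^2/3\end{pmatrix}.
\end{equation}

Following \cite{BS2013,BS2015}, we use Birkhoff's theorem \cite{Horn} to write $T_{\alpha\beta}(E)=\sum_\sigma p_\sigma(E)\delta_{\sigma(\alpha)\beta}$, where $p_\sigma(E)$ is a probability distribution on permutations. Fixing a triangulation of the Birkhoff polytope makes the $p_\sigma$ measurable. We abbreviate
\begin{equation}
\av{\cdots}\equiv\int d\nu\sum_\sigma p_\sigma\cdots,\qquad
d_\alpha\equiv z_\alpha-z_{\sigma(\alpha)},\qquad
\Phi_\sigma(z)\equiv\sum_{\alpha=1}^n z_\alpha^*d_\alpha ,
\end{equation}
and extend the affinities to complex values by linearity. For any $\xi(E)=\w^t\bxi$ with $\bxi\in\mathbb{C}^2$, we then have
\begin{equation}\label{Identities}
\re\Phi_\sigma=\frac12\sum_\alpha|d_\alpha|^2,\qquad
\av{\xi^*d_\alpha}=\bxi^\dagger\J_\alpha,\qquad
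\av{\Phi_\sigma}=\sum_\alpha\F_\alpha^\dagger\J_\alpha .
\end{equation}
Under the probe conditions, the last sum equals $\F^\dagger\LL\F$.

The matrix $\LL$ is well defined even if the probe block of (\ref{LB}) is singular. A null vector of this block or of its transpose has $\av{\Phi_\sigma}=0$, so that all its $d_\alpha$ vanish almost everywhere. It is therefore a left and right null vector of the full matrix. Hence the probe conditions are solvable and all solutions give the same $\J$.

\section{Bounds on the Kinetic Coefficients}

\subsection{Known Constraints}

The asymmetry index of \cite{BS2013} is $\AS=|L_{\rho q}-L_{q\rho}|/(2\sqrt{\det\LL_s})$, with $\AS=0$ for symmetric $\LL$. For $n\geq3$, the bound proven there reads
\begin{equation}\label{BS}
\AS\leq\cot(\pi/n),\qquad\text{i.e.,}\qquad \LL_s+it\LL_a\geq0\quad\text{with}\quad t\equiv\tan(\pi/n).
\end{equation}
Inequalities between Hermitian matrices refer to the positive semi-definite order. The conjecture in equation (16) of \cite{BS2015}, expressed in terms of $\AS$, is the case $C_n=1$ of
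\begin{equation}\label{Conj}
\frac{L_{qq}}{N_{qq}}\leq C_n\,\frac{1-t^2\AS^2}{1+\AS^2}.
\end{equation}

For two real terminals, the quadratic form used by Potanina \emph{et al} \cite{Potanina2021} bounds the entropy production $\dot S=\F^t\J$ by $\dot S\geq\J^t\NN^{-1}\J$. This means that $\LL$ belongs to
\begin{equation}
\mathcal{B}\equiv\Bigl\{\XX\in\mathbb{C}^{2\times2}\;\Big|\;\tfrac12(\XX+\XX^\dagger)\geq\XX^\dagger\NN^{-1}\XX\Bigr\},
\end{equation}
which is the ball $\|\id-2\NN^{-1/2}\XX\NN^{-1/2}\|\leq1$ in the operator norm. Minimizing over $\bxi$ shows that $\XX\in\mathcal{B}$ if and only if
\begin{equation}\label{Psi}
\Psi_\XX(\F,\bxi)\equiv\re\bigl[\F^\dagger\XX\F-2\bxi^\dagger\XX\F\bigr]+\bxi^\dagger\NN\bxi\geq0
\quad\text{for all }\F,\bxi\in\mathbb{C}^2 .
\end{equation}

\subsection{Bounds following from the Cycle Structure}

The additional information we use is whether the two real terminals lie on the same cycle of $\sigma$. Let $\chi_\sigma=1$ if they do and $\chi_\sigma=0$ otherwise, and define
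\begin{equation}
\MM\equiv\av{\chi_\sigma\w\w^t}\in\mathcal{L}_2,\qquad m_n\equiv\frac2n\Bigl\lfloor\frac{n^2}{4}\Bigr\rfloor\leq\frac n2 .
\end{equation}
With $u\equiv z_2-z_1$, consider
\begin{equation}\label{Theta}
\Theta\equiv\Phi_\sigma(z)-\xi^*(d_2-d_1)+|\xi|^2+2i\chi_\sigma\im(\xi^*u).
\end{equation}
Lemma \ref{Surgery} of appendix \ref{ApxCycles} shows that $\Theta$ is again of the form $\Phi_{\sigma'}(z')$ and consequently obeys
\begin{equation}\label{Pointwise}
\re[(1+it)\Theta]\geq0\qquad\text{and}\qquad m_n\re\Theta\geq|\xi-\chi_\sigma u|^2 .
\end{equation}
By (\ref{Identities}), its average is
\begin{equation}
\av{\Theta}=\F^\dagger\LL\F-2\bxi^\dagger\LL\F+\bxi^\dagger\NN\bxi+2i\im(\bxi^\dagger\MM\F).
\end{equation}
The first inequality in (\ref{Pointwise}) thus gives $\Psi_\XX\geq0$ for $\XX=(1+it)\LL-it\MM$. The second gives
\begin{equation}\label{Chord}
m_n\Psi_\LL(\F,\bxi)\geq\Psi_\MM(\F,\bxi).
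\end{equation}
Since $\Psi_\XX$ is affine in $\XX$, we arrive at our first main result. For every $\LL\in\mathcal{L}_n$ with $n\geq3$, there is an $\MM\in\mathcal{L}_2$ such that
\begin{equation}\label{Main}
\LL+i\tan\Bigl(\frac\pi n\Bigr)(\LL-\MM)\in\mathcal{B}
\qquad\text{and}\qquad
\LL+\frac{\LL-\MM}{m_n-1}\in\mathcal{B}.
\end{equation}

The first relation replaces the zero on the right of $\LL_s+it\LL_a\geq0$ by $\XX^\dagger\NN^{-1}\XX$. It also implies $\LL\in\mathcal{B}$, because $\mathcal{B}$ is convex and invariant under complex conjugation. The second relation says that $\LL$ is a mixture of an elastic two-terminal conductor, with weight $1/m_n$, and an element of $\mathcal{B}$. In particular, $\MM\leq m_n\LL_s$.

\subsection{Conductance versus Asymmetry}

We now eliminate $\MM$. Assume $\LL_s>0$. All relations above are preserved under $\w\to\mathbb{G}^t\w$ with a real invertible $\mathbb{G}$, so we may work in a frame where $\LL_s=\id$ and $\LL_a^2=-\AS^2\id$. Let $\e$ be the unit vector representing a pure temperature bias in this frame. Then $\e^t\NN\e=N_{qq}/L_{qq}\equiv K$ and $\e^t\MM\e=M_{qq}/L_{qq}$.

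Put $\mathbb{Q}\equiv\id+it\LL_a$ and $\mathbf{g}\equiv\LL^t\e$. Since $\LL\LL^t=(1+\AS^2)\id$, we have
\begin{equation}
\XX^\dagger\e=\mathbb{Q}\mathbf{g}+\mathbf{b}\qquad\text{with}\qquad
\mathbf{b}\equiv-it\bigl[(1+\AS^2)\e-\MM\e\bigr].
\end{equation}
As $\mathbf{g}$ is real and $\mathbf{b}$ is imaginary,
\begin{equation}\label{Shifted}
0\leq\Psi_\XX(\mathbf{g}+\mathbf{h},\e)=K-1-\AS^2+\mathbf{h}^\dagger\mathbb{Q}\mathbf{h}-2\re\mathbf{b}^\dagger\mathbf{h}.
\end{equation}
For $\mathbf{h}=\lambda(\id-it\LL_a)\mathbf{b}$ with real $\lambda$, the last two terms add up to $[\lambda^2(1-t^2\AS^2)-2\lambda]|\mathbf{b}|^2$. Non-negativity for all $\lambda$ requires $K\geq1+\AS^2$ and
\begin{equation}\label{Explicit}
\Bigl(\cot^2\frac\pi n-\AS^2\Bigr)\Bigl(\frac{N_{qq}}{L_{qq}}-1-\AS^2\Bigr)
\geq\Bigl(1+\AS^2-\frac{M_{qq}}{L_{qq}}\Bigr)^2
\geq\bigl(1+\AS^2-m_n\bigr)_+^2 ,
\end{equation}
where $(\cdot)_+$ is the positive part. The bounds of \cite{BS2013} and \cite{Potanina2021} make the first and the second factor on the left non-negative, respectively. Relation (\ref{Explicit}) keeps their product away from zero once $1+\AS^2>m_n$.

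For $n\geq5$, this happens before (\ref{BS}) is saturated, since $m_n\sin^2(\pi/n)\leq\pi^2/2n<1$. With $\omega\equiv1+\AS^2$, (\ref{Explicit}) becomes
\begin{equation}
K\,\frac{1-t^2\AS^2}{\omega}\geq1+t^2-t^2\omega+t^2\frac{(\omega-m_n)_+^2}{\omega}.
\end{equation}
The right-hand side decreases with $\omega$ and is smallest at $\omega=1/\sin^2(\pi/n)$, where it equals $[1-m_n\sin^2(\pi/n)]^2/\cos^2(\pi/n)$. The cases $n=3$ and $n=4$ are treated in appendix \ref{ApxSmall}. If $\LL_s$ is singular, (\ref{BS}) forces $\AS=0$, and $\LL\in\mathcal{B}$ gives $L_{qq}\leq N_{qq}$.

Our second main result is therefore that (\ref{Conj}) holds for every $n\geq3$, with
\begin{equation}\label{Cn}
C_3=1,\qquad C_4<\infty,\qquad
C_n=\frac{\cos^2(\pi/n)}{[1-m_n\sin^2(\pi/n)]^2}\quad(n\geq5).
\end{equation}
For large $n$, $C_n=1+\pi^2/n+O(n^{-2})$. For three terminals, we prove more than was conjectured, namely
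\begin{equation}\label{Three}
\LL_s+i\sqrt3\,\LL_a\geq\LL^t\NN^{-1}\LL .
\end{equation}
For invertible $\LL$, this says that the bound $\AS\leq1/\sqrt3$ on the resistance matrix $\LL^{-1}$ still holds after the contact resistance $\NN^{-1}$ has been subtracted.

\section{Attainable Kinetic Coefficients}

\subsection{Fixed Number of Terminals}

By (\ref{Conj}) and (\ref{Cn}), no device has $\AS=\cot(\pi/n)$ exactly. Nevertheless, this constant cannot be lowered. Let $\mathbb{A}$ be any real $2\times2$ matrix with positive definite symmetric part and asymmetry index at most $\cot(\pi/n)$. Theorem \ref{Sharp} of appendix \ref{ApxConstr} provides $n$-terminal devices and positive numbers $\lambda_k\to0$ such that
\begin{equation}\label{Weak}
\LL_k/\lambda_k\to\mathbb{A}.
\end{equation}
Thus (\ref{BS}) is, in the sense of limits, the only scale-invariant constraint for every $n$. This third main result answers the question left open in \cite{BS2013}. The transmission matrices used are permutation matrices at each energy, and hence belong to unitary scattering matrices.

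\subsection{Arbitrary Number of Terminals}

Two operations turn the weak conductors (\ref{Weak}) into strong ones. Both only permute rows of the transmission matrix and so preserve unitarity. To describe them, we note from (\ref{LB}) that the flux arriving at terminal $\alpha$ is $\NN\F_\alpha-\J_\alpha$.

First, exchange rows 1 and 2. The probe conditions are unaffected, while terminal 2 now receives the flux $\LL\F$ that used to arrive at terminal 1. The new Onsager matrix is $\NN-\LL$.

Second, take two devices with invertible matrices $\LL'$, $\LL''$ and real terminals $1',2'$ and $1'',2''$. Exchange rows $1'$ and $2''$ of the joint transmission matrix and make these two terminals probes. With $\J'\equiv\LL'(\F_{2'}-\F_{1'})$ and $\J''\equiv\LL''(\F_{2''}-\F_{1''})$, the new probe conditions are
\begin{equation}
\NN\F_{1'}=\NN\F_{2''}-\J''\qquad\text{and}\qquad\NN\F_{2''}=\NN\F_{1'}+\J' .
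\end{equation}
They give $\J'=\J''\equiv\J$ and $\F_{2'}-\F_{1''}=(\LL'^{-1}+\LL''^{-1}-\NN^{-1})\J$. Hence
\begin{equation}
\mathbb{Z}\equiv\LL^{-1}-\NN^{-1}
\end{equation}
is additive under this operation. This is the matrix version of the familiar rule for adding Landauer resistances incoherently \cite{Landauer1970,Buttiker1986}.

Now let $\LL$ be a real matrix in the interior of $\mathcal{B}$. It is invertible and $\mathbb{Z}$ has a positive definite symmetric part. Therefore (\ref{Weak}) applies to $\mathbb{A}=\NN\mathbb{Z}\NN$ for some $n$. The first operation yields devices with
\begin{equation}
(\NN-\LL_k)^{-1}-\NN^{-1}=\lambda_k\mathbb{Z}+o(\lambda_k).
\end{equation}
A series of $\lfloor1/\lambda_k\rfloor$ copies has an Onsager matrix that converges to $\LL$. Together with $\mathcal{L}_n\subset\mathcal{B}$, this proves our fourth main result,
\begin{equation}\label{Complete}
\overline{\bigcup\nolimits_n\mathcal{L}_n}=\bigl\{\LL\in\mathbb{R}^{2\times2}\;\big|\;\LL_s\geq\LL^t\NN^{-1}\LL\bigr\}.
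\end{equation}
Any closed constraint on the four coefficients that holds for all $n$ is thus a consequence of this one inequality.

\subsection{Time-reversal Symmetric Conductors}

For symmetric $\mathbb{T}(E)$, the probe affinities minimize $\sum_{\alpha<\beta}\int d\nu\,T_{\alpha\beta}(z_\alpha-z_\beta)^2$, and the minimum is $\F^t\LL\F$. Keeping only the term with $T_{12}$ gives a lower bound. Setting all probe affinities to $\F/2$ gives an upper bound. With $\tau=T_{12}$, we obtain
\begin{equation}\label{Sym}
\LL=\LL^t\qquad\text{and}\qquad\MM_0\leq\LL\leq\frac{\NN+\MM_0}{2},\qquad
\MM_0\equiv\int d\nu\;\tau\w\w^t\in\mathcal{L}_2 .
\end{equation}
Proposition \ref{SymProp} of appendix \ref{ApxConstr} shows that every matrix obeying (\ref{Sym}) for some $\MM_0\in\mathcal{L}_2$ is a limit of such devices. As we will see, this set is strictly smaller than the set of symmetric matrices in (\ref{Complete}).

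\section{Bounds on Power and Efficiency}

\subsection{Heat Engine}

For $\mathcal{F}_q=\Delta T/T^2>0$ and $J_q>0$, the engine delivers the power $P=-T\mathcal{F}_\rho J_\rho\geq0$ with efficiency $\eta=P/J_q$. We put $\bar\eta\equiv\eta/\eta_C$, where $\eta_C=T\mathcal{F}_q$, and
\begin{equation}
P_0\equiv\frac{TN_{qq}\mathcal{F}_q^2}{4}=\frac{\pi^2k_B^2\Delta T^2}{12h}.
\end{equation}
The Cauchy--Schwarz inequality gives $J_q^2\leq(1+\AS^2)L_{qq}\dot S$, and $\dot S=\mathcal{F}_qJ_q(1-\bar\eta)$. Using $K\geq1+\AS^2$ and (\ref{Conj}), we find
\begin{equation}\label{Trade}
P\leq4P_0\,\bar\eta(1-\bar\eta)\,\Gamma_n,\qquad
\Gamma_n\equiv\min\bigl\{1,\;C_n(1-t^2\AS^2)\bigr\}.
\end{equation}

At fixed $x\equiv L_{\rho q}/L_{q\rho}\neq0,1$, the maximum efficiency is $\eta_Cx(\sqrt{1+y}-1)/(\sqrt{1+y}+1)$ \cite{Benenti2011}, where $y=4x\AS^2/[(x-1)^2(1+\AS^2)]$. It increases with $\AS$ and reaches the $n$-terminal limit of \cite{BS2013} at $\AS=1/t$ with non-zero slope. By (\ref{Weak}), this limit can be approached for every $n$, as can the corresponding bound on the efficiency at maximum power. By (\ref{Trade}), the power vanishes at least linearly on the way, as predicted in \cite{BS2015}.

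The second relation in (\ref{Main}) limits the power irrespective of the asymmetry. For $\bxi=(0,\mathcal{F}_q/2)^t$, we have $T\Psi_\LL=P_0-P$. Hence (\ref{Chord}) implies
\begin{equation}\label{Pn}
P\leq P_0-\frac{P_0-P_2}{m_n},\qquad
P_2\equiv\frac{k_B^2\Delta T^2}{h}\max_{v>0}\,v\ln(1+e^{-v})\simeq0.38P_0 .
\end{equation}
Here, $P_2$ is the largest power in $\mathcal{L}_2$, obtained by transmitting exactly those energies that contribute positively. It is Whitney's limit \cite{Whitney2014}, to which (\ref{Pn}) reduces for $n=2$. For $n=3$ and $4$, the bound is about $0.54P_0$ and $0.69P_0$, whereas the results of \cite{BS2015,Potanina2021} allow $P_0$ for every $n$.

Finally, let $n$ be unrestricted. Fix $0<\bar\eta<1$ and $0<J_q<N_{qq}\mathcal{F}_q(1-\bar\eta)$. Choose $J_\rho>0$ and put $\mathcal{F}_\rho=-\bar\eta\mathcal{F}_qJ_q/J_\rho$. For small enough $J_\rho$, we have $\F^t\J\geq\J^t\NN^{-1}\J$. The matrix
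\begin{equation}\label{RankOne}
\LL=\J\J^t/(\F^t\J)
\end{equation}
then lies in (\ref{Complete}) and maps $\F$ to $\J$. Every point of the curve
\begin{equation}\label{Parabola}
P=4P_0\,\bar\eta(1-\bar\eta)
\end{equation}
is therefore approached by static conductors. In particular, the supremum of the power is $P_0\simeq2.6P_2$. These devices need many probes and a large thermopower, so the range of $\Delta T$ in which they respond linearly may be small.

Although (\ref{RankOne}) is symmetric, broken time-reversal symmetry is needed to approach $P_0$. In (\ref{Sym}), the positive semi-definite part $\LL-\MM_0$ contributes at most $(T\mathcal{F}_q^2/4)\int d\nu\,(E-\mu)^2(1-\tau)/2$ to the power. The part $\MM_0$ contributes at most $(T\mathcal{F}_q^2/4)\int d\nu\,(E-\mu)^2\tau$, integrated only over the half-line $\mathcal{F}_\rho(E-\mu)<0$. The total weight is thus at most $1$ on one half-line and $1/2$ on the other. Conversely, half of the matrix (\ref{RankOne}) obeys (\ref{Sym}) with $\MM_0=0$. It follows that
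\begin{equation}
\tfrac12P_0\leq\sup_{\mathbb{T}=\mathbb{T}^t}P\leq\tfrac34P_0 .
\end{equation}
A magnetic field raises the largest possible power by a factor between $4/3$ and $2$.

\subsection{Refrigerator}

For $J_q<0$, the coefficient of performance is $\varepsilon=|J_q|/(T\mathcal{F}_\rho J_\rho)$, with ideal value $\varepsilon_C=1/(T\mathcal{F}_q)$. Now $\dot S=\mathcal{F}_q|J_q|(\varepsilon_C/\varepsilon-1)$, and the steps leading to (\ref{Trade}) give
\begin{equation}
|J_q|\leq\frac{\pi^2k_B^2T\Delta T}{3h}\Bigl(\frac{\varepsilon_C}{\varepsilon}-1\Bigr)\Gamma_n .
\end{equation}
For unrestricted $n$, this bound with $\Gamma_n$ replaced by $1$ is approached by (\ref{RankOne}) with small $|J_\rho|$. For fixed $n$ and $x\neq1$, the bound of \cite{BS2013} on $\varepsilon$ can be approached, but only with vanishing cooling power.

\section{Conclusion and Outlook}

We have strengthened the asymmetry bound for $n$ terminals to the relations (\ref{Main}), which also involve the conductance of the leads. The old bound turns out to describe exactly the limit of weak conduction. For an unrestricted number of probes, (\ref{Complete}) and (\ref{Sym}) settle which Onsager matrices can be approached, and (\ref{Parabola}) is the optimal relation between power and efficiency.

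Several questions remain. For $n\geq4$, we have not proven the conjectured value $C_n=1$, and our argument gives no numerical value for $C_4$. We have not determined $\mathcal{L}_n$ itself at fixed $n$, nor how many probes are needed to come within a given distance of $P_0$, for which (\ref{Pn}) provides only a lower bound. Finally, our constructions take the energy dependence of the scattering matrix to be freely adjustable. How closely a realistic conductor can follow them, and what survives beyond linear response, is left to future work.

\appendix

\section{Cutting and joining cycles}\label{ApxCycles}

On a cycle of length $k\geq2$, the form $\Phi_\sigma$ is diagonal in the Fourier basis with eigenvalues $1-e^{-2\pi ij/k}$. For $j\neq0$, the ratio of their imaginary and real parts is $\cot(\pi j/k)$. If no cycle of $\sigma$ is longer than $k$, we thus have
\begin{equation}\label{Polygon}
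|\im\Phi_\sigma|\leq\cot(\pi/k)\re\Phi_\sigma ,
\end{equation}
as shown in the proof of Theorem 1 of \cite{BS2013}.

\begin{lemma}\label{Surgery}
Let $\sigma$ be a permutation of $n\geq3$ elements, $z\in\mathbb{C}^n$ and $\xi\in\mathbb{C}$. There are a permutation $\sigma'$ with $1$ and $2$ on the same cycle and a vector $z'\in\mathbb{C}^n$ such that
\begin{equation}
\Theta=\Phi_{\sigma'}(z')\qquad\text{and}\qquad|z'_2-z'_1|=|\xi-\chi_\sigma u| .
\end{equation}
Moreover, the inequalities (\ref{Pointwise}) hold.
\end{lemma}

\begin{proof}
If $\chi_\sigma=1$, let $A\equiv\{\sigma(1),\sigma^2(1),\dots,2\}$, which contains $2$ but not $1$. Put $\sigma'=\sigma$, $z'_\alpha=z_\alpha-\xi$ for $\alpha\in A$ and $z'_\alpha=z_\alpha$ otherwise. Then $z'_2-z'_1=u-\xi$. Only two differences change, namely $d'_1=d_1+\xi$ and $d'_2=d_2-\xi$. Hence
\begin{equation}
\Phi_\sigma(z')=\Phi_\sigma(z)-\xi^*\sum_{\alpha\in A}d_\alpha-\xi u^*+|\xi|^2 .
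\end{equation}
The sum telescopes to $z_{\sigma(1)}-z_{\sigma(2)}=d_2-d_1-u$, which gives (\ref{Theta}).

If $\chi_\sigma=0$, obtain $z'$ by adding a constant to all entries on the cycle of $2$ such that $z'_2=z_1+\xi$. This changes neither the $d_\alpha$ nor $\Phi_\sigma$. Join the two cycles by putting $\sigma'(1)=\sigma(2)$, $\sigma'(2)=\sigma(1)$ and $\sigma'=\sigma$ elsewhere. Then $d'_1=d_2-\xi$ and $d'_2=d_1+\xi$, so that
\begin{equation}
\Phi_{\sigma'}(z')=\Phi_\sigma(z)+(z'_2-z'_1)^*(\xi+d_1-d_2)=\Theta .
\end{equation}

The first inequality in (\ref{Pointwise}) now follows from (\ref{Polygon}). For the second, let $1$ and $2$ divide their cycle in $\sigma'$ into arcs of $k$ and $l$ steps, where $k+l\leq n$. The Cauchy--Schwarz inequality on each arc gives
\begin{equation}\label{Arcs}
\re\Phi_{\sigma'}(z')\geq\frac12\Bigl(\frac1k+\frac1l\Bigr)|z'_2-z'_1|^2\geq\frac{|z'_2-z'_1|^2}{m_n}.
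\end{equation}
\end{proof}

\section{Three and four terminals}\label{ApxSmall}

\begin{theorem}
Every $\LL\in\mathcal{L}_3$ obeys (\ref{Three}), and hence (\ref{Conj}) with $C_3=1$.
\end{theorem}

\begin{proof}
Relation (\ref{Three}) is equivalent to
\begin{equation}\label{ThreeForm}
\Psi_\LL(\F,\bxi)+i\sqrt3\,\F^\dagger\LL_a\F\geq0\quad\text{for all }\F,\bxi .
\end{equation}
In the frame of section 3.3, inserting $\bxi=\e$ and $\F=\lambda(\id-i\sqrt3\LL_a)\mathbf{g}$ gives $K+[\lambda^2(1-3\AS^2)-2\lambda](1+\AS^2)\geq0$ for all real $\lambda$. This implies $C_3=1$, so it remains to prove (\ref{ThreeForm}).

Assign to each permutation the weight $\int d\nu\,p_\sigma\w\w^t$. Let $\mathbb{A},\mathbb{B},\mathbb{E}$ be the weights of the transpositions $(12),(13),(23)$, let $\mathbb{D}_+$ be that of the three-cycle with $\sigma(3)=2$, and $\mathbb{D}_-$ that of its inverse. The sum $\Sigma\equiv\mathbb{B}+\mathbb{E}+\mathbb{D}_++\mathbb{D}_-$ is either zero, in which case $\LL=\mathbb{A}$ and the claim is clear, or positive definite. Eliminating the probe gives
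\begin{equation}
\LL=\mathbb{A}+\mathbb{D}_++(\mathbb{E}+\mathbb{D}_-)\Sigma^{-1}(\mathbb{B}+\mathbb{D}_-).
\end{equation}
The left-hand side of (\ref{ThreeForm}) is linear in the pair $(\LL,\NN)$. It is non-negative for the pairs $(\mathbb{A},\mathbb{A})$ and $(0,\NN-\mathbb{A}-\Sigma)$. We may therefore assume $\mathbb{A}=0$ and $\NN=\Sigma$.

After a congruence, $\Sigma=\id$ and $\YY\equiv\mathbb{E}+\mathbb{D}_+=\mathrm{diag}(\lambda_1,\lambda_2)$ with $0\leq\lambda_j\leq1$. Write $\bar\YY\equiv\id-\YY$ and $\bar\lambda_j\equiv1-\lambda_j$. Since $0\leq\mathbb{D}_+\leq\YY$ and $0\leq\mathbb{D}_-\leq\bar\YY$, there are real symmetric contractions $R,R'$ with
\begin{equation}
\OO\equiv\id-2\LL=(\YY-2\mathbb{D}_+)\YY+(\bar\YY-2\mathbb{D}_-)\bar\YY
=\YY^{1/2}R\YY^{3/2}-\bar\YY^{1/2}R'\bar\YY^{3/2}.
\end{equation}
The Cauchy--Schwarz inequality gives $\|\OO\|\leq1$, so that $\LL_s-\LL^t\LL=(\id-\OO^t\OO)/4\geq0$. Thus (\ref{Three}) reduces to the non-negativity of a determinant, which reads
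\begin{equation}\label{Det}
(1+\det\OO)^2\geq(\tr\OO)^2+4(O_{12}-O_{21})^2
\end{equation}
or, equivalently, $\det\LL\,\det(\id-\LL)\geq(L_{12}-L_{21})^2$.

At fixed $\YY$, (\ref{ThreeForm}) is affine in $R$ and $R'$. It suffices to check the extreme points, which are $\pm\id$ and the reflections. If both matrices are $\pm\id$, then $\LL_a=0$ and there is nothing to prove. For the other cases, put
\begin{equation}
\delta\equiv\lambda_1-\lambda_2,\quad k\equiv\lambda_1\bar\lambda_2+\lambda_2\bar\lambda_1,\quad
G\equiv(\lambda_1\lambda_2\bar\lambda_1\bar\lambda_2)^{1/2},\quad\text{so that}\quad\delta^2=k^2-4G^2 .
\end{equation}

Suppose exactly one of the two is a reflection. By the symmetries $\OO\to-\OO$ and $\YY\leftrightarrow\bar\YY$, we may take $\mathbb{D}_-=0$ and $\mathbb{E}=\YY^{1/2}\mathbf{r}\mathbf{r}^t\YY^{1/2}$ with a unit vector $\mathbf{r}$. Then $\LL=(\id-\mathbb{E})\YY$ and
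\begin{equation}
\det\LL=\lambda_1\lambda_2(\bar\lambda_1r_1^2+\bar\lambda_2r_2^2),\qquad
\det(\id-\LL)=\bar\lambda_1\bar\lambda_2+\bar\lambda_1\lambda_2^2r_2^2+\bar\lambda_2\lambda_1^2r_1^2 .
\end{equation}
By the Cauchy--Schwarz inequality, the product is at least $\lambda_1\lambda_2r_1^2r_2^2k^2$. This is no less than $\lambda_1\lambda_2r_1^2r_2^2\delta^2=(L_{12}-L_{21})^2$.

Finally, let $R=\bigl(\begin{smallmatrix}c&s\\s&-c\end{smallmatrix}\bigr)$ with $c^2+s^2=1$, and likewise for $R'$. With $p\equiv1-cc'$ and $q\equiv ss'$, we find
\begin{align}
\tr\OO&=\delta\bigl[(\lambda_1+\lambda_2)c+(\bar\lambda_1+\bar\lambda_2)c'\bigr],\nonumber\\
O_{21}-O_{12}&=\delta\bigl[(\lambda_1\lambda_2)^{1/2}s+(\bar\lambda_1\bar\lambda_2)^{1/2}s'\bigr],\\
1+\det\OO&=2k-(k^2-2G^2)p+Gkq .\nonumber
\end{align}
Define $U\equiv2k-\delta^2p$, $V\equiv4G-\delta^2q$ and $W\equiv2Gp-kq$. The left-hand side of (\ref{Det}) is $(U-GW)^2$. Using $(\lambda_1+\lambda_2)(\bar\lambda_1+\bar\lambda_2)=2k-\delta^2$ and $s^2+s'^2=2p-p^2+q^2$, the right-hand side becomes
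\begin{equation}
\delta^2\bigl[4-4kp+8Gq+\delta^2(p^2-q^2)\bigr]=U^2-V^2 .
\end{equation}
Since $2GU=kV-\delta^2W$, the difference of the two sides is $(V-kW/2)^2+\frac34\delta^2W^2\geq0$.
\end{proof}

\begin{proposition}
There is a finite $C_4$ such that (\ref{Conj}) holds on $\mathcal{L}_4$.
\end{proposition}

\begin{proof}
Here $t=1$. If the claim fails, there is a sequence of devices with $K(1-\AS)\to0$. Since $K\geq1$, we have $\AS\to1$. In the frame of section 3.3, choose $\F=\e+i\e'$ with a unit vector $\e'\perp\e$, oriented such that $\av{\Phi_\sigma}=2+2i\AS$. Write $u=a+ib$ with $a\equiv\w^t\e$ and $b\equiv\w^t\e'$, and let $Q_\sigma\equiv\re[(1+i)\Phi_\sigma]\geq0$. Then
\begin{equation}
\av{a^2}=K,\qquad\av{Q_\sigma}=2(1-\AS),\qquad\av{\chi_\sigma a^2}\to2,
\end{equation}
where the limit follows from the first inequality in (\ref{Explicit}).

Let $\av{\cdots}_\circ$ be the part of the average due to the two four-cycles on which $1$ and $2$ are opposite, and $\|\cdot\|_\circ$ the associated norm. For these cycles, $\Phi_\sigma(\re z)=a^2/2+\sum_{j=3,4}(\re z_j-a/2)^2$. For all other $\sigma$ with $\chi_\sigma=1$, (\ref{Arcs}) gives $\Phi_\sigma(\re z)\geq2a^2/3$. Since $\av{\Phi_\sigma(\re z)}=1$, it follows that
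\begin{equation}\label{Four1}
\av{a^2}_\circ\to2,\qquad\av{\chi_\sigma a^2}-\av{a^2}_\circ\to0,\qquad\|\re z_{3,4}-a/2\|_\circ\to0 .
\end{equation}
On a four-cycle, the kernel of $Q_\sigma$ is spanned by the Fourier modes $j=0,1$ and consists of the squares of one orientation. Hence
\begin{equation}\label{Four2}
\|z_{3,4}-(1\pm is_\sigma)u/2\|_\circ\to0,
\end{equation}
where $s_\sigma=\pm1$ distinguishes the two cycles. Comparing real parts with (\ref{Four1}) gives $\|b\|_\circ\to0$. Moreover, $\av{\re\Phi_\sigma}_\circ\to2$, so all other permutations together contribute $o(1)$ to $\av{\sum_\alpha|d_\alpha|^2}=4$.

Next, apply Lemma \ref{Surgery} to the pair $(3,4)$, with indicator $\chi'_\sigma$ and $\xi$ a complex multiple of $a$. As the probe currents vanish, averaging and optimizing this multiple yields
\begin{equation}
|\av{\chi'_\sigma a(z_4-z_3)}|^2\leq K\av{Q_\sigma}\to0 .
\end{equation}
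For permutations that are not four-cycles, (\ref{Polygon}) bounds $\chi'_\sigma|z_4-z_3|^2$ by a constant times $Q_\sigma$. Their contribution to the average on the left is therefore $O(\sqrt{K\av{Q_\sigma}})$. That of the four-cycles with $1$ and $2$ adjacent tends to zero by (\ref{Four1}). With (\ref{Four2}), we conclude that $\av{s_\sigma a^2}_\circ\to0$.

For $j=3,4$, the real and imaginary parts of $z_2-z_j$ are thus two real affine functions of $E$ whose Gram matrix with respect to $\av{\cdots}_\circ$ tends to $\id/2$. They form a basis of all such functions. Since $\|b\|_\circ\to0$, the coefficients of $b$ in this basis tend to zero, so $|b(E)|\leq o(1)|z_2(E)-z_j(E)|$ uniformly in $E$.

Now consider $1=\e'^t\LL\e'=\av{b\im d_2}$. Permutations with $\sigma(2)\in\{3,4\}$ contribute at most $o(1)\av{|d_2|^2}$. Those with $\sigma(2)=1$ have $b\im d_2\leq|d_2|^2$ and are not among the two distinguished cycles, so they contribute $o(1)$. Those with $\sigma(2)=2$ contribute nothing. This is a contradiction.
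\end{proof}

\section{Construction of devices}\label{ApxConstr}

The constructions below are in the spirit of realizability theorems for electrical and elastic networks, see, e.g., \cite{Milton2008}. They use the fact that transport through a narrow energy window becomes reversible when the occupations on both sides agree \cite{Humphrey2002}.

\begin{theorem}\label{Sharp}
Let $n\geq3$, and let $\mathbb{A}\in\mathbb{R}^{2\times2}$ have a positive definite symmetric part and asymmetry index at most $\cot(\pi/n)$. Then there are $\LL_k\in\mathcal{L}_n$, each generated by a permutation-valued $\mathbb{T}(E)$, and positive $\lambda_k\to0$ such that $\LL_k/\lambda_k\to\mathbb{A}$.
\end{theorem}

\begin{proof}
Consider formal networks $\J_\alpha=\sum_\sigma\WW_\sigma(\F_\alpha-\F_{\sigma(\alpha)})$ with arbitrary real symmetric weights $\WW_\sigma\geq0$ and an invertible probe block. Each weight can be approximated by a finite sum $\sum_jc_j\w(E_j)\w^t(E_j)$ with $c_j>0$, where all energies used are distinct. Let $\mathbb{T}(E)$ be the permutation $\sigma$ on an interval of $\nu$-measure $\lambda c_j$ around each of its energies, and the identity elsewhere. For $\lambda\to0$, the matrix of (\ref{LB}) divided by $\lambda$ tends to that of the approximating network. Since the Schur complement is continuous, it suffices to approximate $\mathbb{A}$ by Onsager matrices of formal networks.

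Put $\theta\equiv\pi/n$ and $\mathbf{v}_j\equiv(\cos j\theta,\sin j\theta)^t$. Give the cycle $\sigma(\alpha)=\alpha-1 \pmod n$ the weight $\mathbf{v}_0\mathbf{v}_0^t$. For $p=3,\dots,n$, give the transpositions $(1\,p)$ and $(2\,p)$ the weights $\Lambda\mathbf{v}_{p-1}\mathbf{v}_{p-1}^t$ and $\Lambda\mathbf{v}_{p-2}\mathbf{v}_{p-2}^t$, respectively. Define real matrices $\YY_p$ by
\begin{equation}
\mathbf{v}_{p-1}^t\YY_p=0\qquad\text{and}\qquad\mathbf{v}_{p-2}^t\YY_p=\mathbf{v}_{p-2}^t ,
\end{equation}
and substitute $\F_p=\YY_p\F+\mathbf{r}_p$. This block-triangular congruence leaves the Schur complement unchanged. In the new variables, the transpositions contribute only the form $\Lambda\sum_p[(\mathbf{v}_{p-1}^t\mathbf{r}_p)^2+(\mathbf{v}_{p-2}^t\mathbf{r}_p)^2]$, which is positive definite on the probe block. This block therefore has an inverse of order $1/\Lambda$. For $\Lambda\to\infty$, the Onsager matrix tends to the matrix $\LL_*$ of the cycle evaluated at $\mathbf{r}_p=0$.

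For $\F=(1,i)^t$, the amplitudes on the cycle are $z_1=0$, $z_2=1$ and
\begin{equation}
z_p=\mathbf{v}_0^t\YY_p\F=e^{i(p-2)\theta}\,\frac{\sin(p-1)\theta}{\sin\theta}=\sum_{j=0}^{p-2}e^{2ij\theta}.
\end{equation}
These are the corners of a regular $n$-gon with unit sides, whence
\begin{equation}
\tr\LL_*+i(L_{*,12}-L_{*,21})=\Phi_\sigma(z)=\frac{n(1-e^{-2i\theta})}{4\sin^2\theta}=\frac n2(1+i\cot\theta).
\end{equation}
The bound (\ref{BS}) passes to the limit and requires the symmetric part of $\LL_*$ to have determinant at least $(n/4)^2$. As its trace is $n/2$, we obtain
\begin{equation}
\LL_*=\frac n4\begin{pmatrix}1&\cot\theta\\-\cot\theta&1\end{pmatrix}.
\end{equation}

Replacing all weights by $\mathbb{G}^t\WW_\sigma\mathbb{G}$ gives $\mathbb{G}^t\LL_*\mathbb{G}$, which runs through all matrices with positive definite symmetric part and index $\cot\theta$. If $\mathbb{A}$ has index $r\cot\theta$ with $0<r\leq1$, then $r\mathbb{A}_s+\mathbb{A}_a$ is such a matrix. The remainder $(1-r)\mathbb{A}_s$ is added as the weight of the transposition $(12)$. The case $r=0$ follows by taking a limit.
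\end{proof}

\begin{proposition}\label{SymProp}
Every $\LL$ that obeys (\ref{Sym}) for some $\MM_0\in\mathcal{L}_2$ is a limit of Onsager matrices of devices with symmetric scattering matrices.
\end{proposition}

\begin{proof}
Replacing $\LL$ by $(1-\epsilon)\LL+\epsilon\NN/4$ and $\tau$ by $(1-\epsilon)\tau$, we may assume that both inequalities in (\ref{Sym}) are strict. Then
\begin{equation}
\mathbb{G}\equiv\bigl[(\LL-\MM_0)^{-1}-2(\NN-\MM_0)^{-1}\bigr]^{-1}
\end{equation}
is positive definite. It equals $\int d\nu\,g\,\w\w^t$ for a bounded $g\geq0$, since $g\,d\nu$ can be taken uniform on an interval with the required mass, mean and variance.

Introduce $k\geq1+\sup g$ pairs of probes $(p_j,p'_j)$ and put
\begin{equation}
T_{12}=\tau,\qquad T_{2p_j}=T_{1p'_j}=(1-\tau)/k,\qquad T_{p_jp'_j}=g/k .
\end{equation}
Complete $\mathbb{T}$ symmetrically, with the remaining weight on the diagonal. Each pair forms a series of three links with total resistance matrix $k[2(\NN-\MM_0)^{-1}+\mathbb{G}^{-1}]=k(\LL-\MM_0)^{-1}$. The $k$ branches and the direct link in parallel give $\LL$.

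This $\mathbb{T}(E)$ is a mixture of symmetric permutation matrices. To see this, choose $(12)$ with probability $\tau$ or $(2\,p_j)(1\,p'_j)$ with probability $(1-\tau)/k$, and then exchange each unused pair with probability $g/(k-1+\tau)$. Alternating between these permutations on an increasingly fine energy grid gives symmetric unitary scattering matrices. Since the probe block is invertible, their Onsager matrices converge to $\LL$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Review} Benenti G, Casati G, Saito K and Whitney R S 2017 \emph{Phys. Rep.} \textbf{694} 1
\bibitem{Benenti2011} Benenti G, Saito K and Casati G 2011 \emph{Phys. Rev. Lett.} \textbf{106} 230602
\bibitem{Sivan1986} Sivan U and Imry Y 1986 \emph{Phys. Rev. B} \textbf{33} 551
\bibitem{Butcher1990} Butcher P N 1990 \emph{J. Phys.: Condens. Matter} \textbf{2} 4869
\bibitem{Buttiker1986} B\"uttiker M 1986 \emph{Phys. Rev. B} \textbf{33} 3020
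\bibitem{Saito2011} Saito K, Benenti G, Casati G and Prosen T 2011 \emph{Phys. Rev. B} \textbf{84} 201306(R)
\bibitem{BSS2013} Brandner K, Saito K and Seifert U 2013 \emph{Phys. Rev. Lett.} \textbf{110} 070603
\bibitem{BS2013} Brandner K and Seifert U 2013 \emph{New J. Phys.} \textbf{15} 105003 (arXiv:1308.2179)
\bibitem{Balachandran2013} Balachandran V, Benenti G and Casati G 2013 \emph{Phys. Rev. B} \textbf{87} 165419
\bibitem{BS2015} Brandner K and Seifert U 2015 \emph{Phys. Rev. E} \textbf{91} 012121 (arXiv:1501.01224)
\bibitem{Potanina2021} Potanina E, Flindt C, Moskalets M and Brandner K 2021 \emph{Phys. Rev. X} \textbf{11} 021013 (arXiv:1906.04297)
\bibitem{Whitney2014} Whitney R S 2014 \emph{Phys. Rev. Lett.} \textbf{112} 130601
\bibitem{Whitney2015} Whitney R S 2015 \emph{Phys. Rev. B} \textbf{91} 115425
\bibitem{Luo2018} Luo R, Benenti G, Casati G and Wang J 2018 \emph{Phys. Rev. Lett.} \textbf{121} 080602
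\bibitem{Karmakar2026} Karmakar S, Hasan A and Das S 2026 arXiv:2606.19310
\bibitem{Horn} Horn R A and Johnson C R 1985 \emph{Matrix Analysis} (Cambridge: Cambridge University Press)
\bibitem{Landauer1970} Landauer R 1970 \emph{Phil. Mag.} \textbf{21} 863
\bibitem{Milton2008} Milton G W and Seppecher P 2008 \emph{Proc. R. Soc. A} \textbf{464} 967
\bibitem{Humphrey2002} Humphrey T E, Newbury R, Taylor R P and Linke H 2002 \emph{Phys. Rev. Lett.} \textbf{89} 116801
\end{thebibliography}

\end{document}
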